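\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\MZ{{\mathbb{Z}}}
\def\MC{{\mathbb{C}}}
\def\P{{\mathbf{P}}}
\def\NP{{\mathbf{NP}}}
\def\SSP{{\mathbf{SSP}}}
\def\ZOE{{\mathbf{ZOE}}}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Subset sum problem in polycyclic groups: a short proof]
{Subset sum problem in polycyclic groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolaev and Ushakov proved that the subset sum problem is $\NP$-complete in
each polycyclic group that is not virtually nilpotent. We give a short proof of
their theorem. Commutators with fixed elements carry exponential distortion into
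the center of a nilpotent subgroup, so the whole reduction takes place in one
free abelian subgroup.

\noindent
{\bf Keywords.}
Subset sum problem, polycyclic groups, subgroup distortion, upper central series,
$\NP$-completeness.

\noindent
{\bf 2020 Mathematics Subject Classification.} 20F10, 20F16, 20F65, 68Q17.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Myasnikov, Nikolaev, and Ushakov~\cite{MNU} carried the knapsack and subset sum
problems over from the integers to arbitrary groups. Their work and its sequels,
such as \cite{FNU,KLZ,NU,NU2}, tie the complexity of these problems to the
geometry of the group. Polynomial growth tends to make subset sum easy, while
large or exponentially distorted abelian subgroups tend to make it hard.

In this paper we give a short proof of the theorem of Nikolaev and
Ushakov~\cite{NU} that subset sum is $\NP$-complete in every polycyclic group
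that is not virtually nilpotent (Theorem~\ref{th:main}).

\subsection{Subset sum problem}

Fix a group $G$ with a finite generating set $X$. Elements of $G$ are given to
an algorithm as words over $X^{\pm1}$.

\medskip\noindent
{\bf The subset sum problem $\SSP(G)$:}
The input is a list of words $g_1,\ldots,g_k,g$. The question is whether there
are $\varepsilon_1,\ldots,\varepsilon_k\in\{0,1\}$ such that
$g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}=g$ in $G$.

\medskip
Replacing each generator by a fixed word shows that the choice of $X$ does not
matter up to polynomial time reductions, and that $\NP$-hardness passes from $G$
to every finitely generated group containing it.

For virtually nilpotent $G$, the problem is in $\P$ by \cite[Theorem~3.3]{MNU},
and even in nondeterministic logspace by K\"onig, Lohrey, and
Zetzsche~\cite{KLZ}. The latter paper also gives an example of a polycyclic
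group with $\NP$-complete $\SSP$. The general case was settled in~\cite{NU},
which contains the only earlier proof known to us. That proof first establishes
hardness in an abelian-by-cyclic quotient of a subgroup of $G$, using Gromov's
theorem and estimates on the Jordan form. It then lifts the instance to $G$. The
lifted elements need not commute, so the instance is padded with correcting
commutators. Bounding their number takes an analysis of the collection process
in free nilpotent groups that is uniform in the rank.

Our proof differs in two ways.
\begin{enumerate}[(a)]
\item We move down to a subgroup instead of passing to a quotient. The map
$u\mapsto[u,b_1,\ldots,b_{i-1}]$ is a homomorphism from the $i$th center of a
nilpotent group to its center, and it is computed by words of linear length. All
the elements we use therefore commute, and there is nothing to lift or correct.
\item We obtain an element of a prescribed size by following an orbit until it
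first reaches that size. This makes two-sided estimates on matrix powers
unnecessary.
\end{enumerate}

Several ingredients are due to others. The encoding of zero-one equations by
rapidly growing vectors is taken from \cite[Section~4]{NU}, and a similar
encoding appears in~\cite{KLZ}. Lemma~\ref{le:center} is the classical argument
for Mal'cev's theorem on torsion-free upper central factors
\cite[5.2.19]{Rob}, and Lemma~\ref{le:eigenvalue} is a standard step in the
proof of Wolf's theorem on growth~\cite{Wolf}. We prove both in full.
Exponential distortion in solvable Lie groups and polycyclic groups was studied
by Osin~\cite{Osin}. Bridson and Riley \cite[Proposition~5.1]{BR} use
commutators of the form $[t,s^{-n}as^n]$ to distort a central subgroup in a
particular group. Our contribution is the observation that such words work in
every polycyclic group that is not virtually nilpotent, and that they can replace
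the lifting argument of~\cite{NU}.

\subsection{Zero-one equation problem}\label{sub:zoe}

As in~\cite{NU}, we reduce from the following $\NP$-complete problem
\cite[Section~8.3]{DPV}.

\medskip\noindent
{\bf Zero-one equation problem $\ZOE$:}
The input is a $k\times k$ matrix $A$ with entries in $\{0,1\}$. The question is
whether $A\varepsilon=(1,\ldots,1)^{\mathsf T}$ for some
$\varepsilon\in\{0,1\}^k$.

\subsection{Classical facts}\label{sub:facts}

Subgroups of polycyclic groups, and hence of finitely generated nilpotent
groups, are finitely generated. Apart from such basic properties, we quote three
results.
\begin{enumerate}[(F1)]
\item A finitely generated nilpotent group has a torsion-free subgroup of finite
index \cite[Theorem~17.2.2]{KM}.
\item If all complex roots of a monic integer polynomial satisfy
$0<|\lambda|\le1$, then they are roots of unity (Kronecker~\cite{Kro}).
\item Every polycyclic group embeds in $\GL_n(\MZ)$ for some $n$
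(Auslander~\cite{Aus}, Swan~\cite{Swan}). This is used only for membership
in~$\NP$.
\end{enumerate}

\section{Preliminary result in nilpotent groups}\label{sec:nilpotent}

We write $u^v=v^{-1}uv$ and $[u,v]=u^{-1}v^{-1}uv$. Longer commutators are
left-normed, so $[u,b_1,b_2]=[[u,b_1],b_2]$. For a nilpotent group $N$, let
\[
1=Z_0\le Z_1\le\cdots\le Z_c=N
\]
be its upper central series. Thus $V_i=Z_i/Z_{i-1}$ is the center of
$N/Z_{i-1}$, and $V_1=Z_1$ is the center of $N$.

\begin{lemma}\label{le:center}
Let $N$ be a torsion-free nilpotent group with a finite generating set $B$, and
let $1\le i\le c$. For each $\beta=(b_1,\ldots,b_{i-1})\in B^{i-1}$, the rule
\[
D_\beta(uZ_{i-1})=[u,b_1,\ldots,b_{i-1}],\qquad u\in Z_i,
\]
defines a homomorphism $D_\beta:V_i\to Z_1$. The kernels of these homomorphisms
have trivial intersection. In particular, $V_i$ is free abelian of finite rank.
\end{lemma}

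\begin{proof}
We use induction on $i$. For $i=1$ the tuple $\beta$ is empty and $D_\beta$ is
the identity. Let $i\ge2$, $b\in B$, and $u,v\in Z_i$. The element $[u,b]$ lies
in $Z_{i-1}$, so it is central modulo $Z_{i-2}$, and
\[
[uv,b]=[u,b]^v\,[v,b]\equiv[u,b]\,[v,b]\pmod{Z_{i-2}}.
\]
Hence $u\mapsto[u,b]Z_{i-2}$ is a homomorphism $Z_i\to V_{i-1}$. An element $u$
is killed for all $b\in B$ exactly when it is central modulo $Z_{i-2}$, that is,
when $u\in Z_{i-1}$. So we get homomorphisms $\delta_b:V_i\to V_{i-1}$ whose
kernels have trivial intersection. Since
$D_{(b_1,\ldots,b_{i-1})}=D_{(b_2,\ldots,b_{i-1})}\circ\delta_{b_1}$, the first
two claims follow by induction. Finally, the maps $D_\beta$ together embed $V_i$
in a finite direct power of $Z_1$, which is free abelian of finite rank.
\end{proof}

\section{Distortion in polycyclic groups}\label{sec:distortion}

Throughout this section, $G=\langle X\rangle$ is a polycyclic group that is not
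virtually nilpotent. We first find an expanding direction in an upper central
factor, and then carry it to the center by Lemma~\ref{le:center}.

\begin{lemma}\label{le:eigenvalue}
There are a torsion-free nilpotent subgroup $N\le G$, an element $t\in G$
normalizing $N$, and an index $i$ such that the automorphism of $V_i$ induced by
$u\mapsto u^t$ has a complex eigenvalue $\lambda$ with $|\lambda|>1$.
\end{lemma}

\begin{proof}
Take a series $1=G_0\lhd G_1\lhd\cdots\lhd G_m=G$ with cyclic factors. Let $G_j$
be its first term that is not virtually nilpotent, and write
$G_j=\langle t\rangle G_{j-1}$. By (F1), $G_{j-1}$ has a torsion-free nilpotent
subgroup of some finite index $\ell$. Being finitely generated, $G_{j-1}$ has
only finitely many subgroups of index $\ell$. Their intersection $N$ is
torsion-free, nilpotent, characteristic, and of finite index in $G_{j-1}$. So $t$
normalizes $N$, and $\langle t\rangle N$ has finite index in $G_j$.

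Let $T_i$ be the automorphism induced by $t$ on the free abelian group $V_i$.
Suppose that no $T_i$ has an eigenvalue of modulus greater than $1$. By (F2), all
the eigenvalues are then roots of unity, so there is $s\ge1$ such that
$U_i=T_i^s-\mathrm{id}$ is nilpotent for every $i$. Refine the upper central
series of $N$ by inserting, for each $i$, the preimages in $Z_i$ of the subgroups
\[
V_i\ge U_iV_i\ge U_i^2V_i\ge\cdots\ge0.
\]
Both $N$ and $t^s$ normalize every term of the refined series and act trivially
on every factor. Put $K=\langle t^s\rangle N$. Since $K/N$ is abelian, placing
$K$ on top of this series gives a central series of $K$. Thus $K$ is a nilpotent
subgroup of finite index in $G_j$, contrary to the choice of $j$.
\end{proof}

Below, $\|\cdot\|$ is the maximum norm on $\MZ^r$ and $\MC^r$.

\begin{proposition}\label{pr:words}
There are a subgroup $Z\le G$, identified with $\MZ^r$, and an integer $C\ge1$
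with the following property. Given an integer $M\ge2$, one can compute in time
polynomial in $\log M$ a word over $X^{\pm1}$ of length $O(\log M)$ that
represents an element $z\in Z$ with
\[
M\le\|z\|\le CM.
\]
\end{proposition}

\begin{proof}
Take $N,t,i,\lambda$ from Lemma~\ref{le:eigenvalue} and a finite generating set
$B$ of $N$. Put $Z=Z_1$, and choose bases so that $Z=\MZ^r$ and $V_i=\MZ^d$. The
action of $t$ on $V_i$ is then an integer matrix $T$, and the maps $D_\beta$ of
Lemma~\ref{le:center} are integer $r\times d$ matrices. Stacked together, the
$D_\beta$ form an integer matrix that is injective on $\MZ^d$, and so has rank
$d$. Therefore
\[
\nu(v)=\max_{\beta\in B^{i-1}}\|D_\beta v\|
\]
is a norm on $\MC^d$. Choose a nonzero linear functional $f$ on $\MC^d$ with
$f\circ T=\lambda f$, scaled so that $|f(v)|\le\nu(v)$ for all $v$. Choose
$e\in\MZ^d$ with $f(e)\ne0$, and let $u\in Z_i$ represent $e$. Then
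\begin{equation}\label{eq:lower}
\nu(T^ne)\ge|f(T^ne)|=|f(e)|\,|\lambda|^n\qquad\text{for all }n\ge0.
\end{equation}
Finally, choose an integer $C\ge\nu(e)$ such that $\nu(Tv)\le C\nu(v)$ for all
$v$. None of these choices depends on $M$. The integer matrices, the vector $e$,
and words over $X^{\pm1}$ for $t$, $u$, and the elements of $B$ are built into
the algorithm.

Given $M$, compute $e,Te,T^2e,\ldots$ and stop at the first $n\ge0$ with
$\nu(T^ne)\ge M$. By~\eqref{eq:lower}, $n=O(\log M)$. Moreover
$\nu(T^ne)\le CM$: if $n=0$ this holds because $\nu(e)\le C$, and otherwise
because $\nu(T^{n-1}e)<M$. Find $\beta=(b_1,\ldots,b_{i-1})$ with
$\|D_\beta T^ne\|=\nu(T^ne)$, and output the word
\[
[\,t^{-n}ut^n,\,b_1,\ldots,b_{i-1}\,].
\]
By Lemma~\ref{le:center}, it represents the element $z=D_\beta T^ne$ of $Z$, and
so $M\le\|z\|\le CM$. As $i$ is fixed, the word has length $O(n+1)=O(\log M)$.
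The computation takes $O(\log M)$ arithmetic operations on integers with
$O(\log M)$ bits.
\end{proof}

\begin{remark}
The center can be distorted in this way even when $t$ acts on it trivially. Let
$N=\langle a,b\rangle$ be the integer Heisenberg group, with $a^t=a^2b$ and
$b^t=ab$. Then $t$ fixes the generator $[a,b]$ of the center, and no two of the
conjugates $t^{-n}at^n$ commute. However,
$[t^{-n}at^n,b]=[a,b]^{F_{2n+1}}$, where $F_1,F_2,\ldots$ are the Fibonacci
numbers.
\end{remark}

\section{$\SSP$ in polycyclic groups}\label{sec:main}

\begin{theorem}[Nikolaev--Ushakov~\cite{NU}]\label{th:main}
If a polycyclic group $G$ is not virtually nilpotent, then $\SSP(G)$ is
$\NP$-complete.
\end{theorem}

\begin{proof}
By (F3), we may regard $G$ as a group of integer matrices. The entries of a
product of $L$ generators have $O(L)$ bits, so a proposed solution
$\varepsilon_1,\ldots,\varepsilon_k$ can be checked in polynomial time. Hence
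$\SSP(G)\in\NP$.

For hardness, take $Z$ and $C$ from Proposition~\ref{pr:words}. Let $A=(a_{ji})$
be a $k\times k$ instance of $\ZOE$, and put $q=kC+1$. Apply the proposition with
$M=q,q^2,\ldots,q^k$ to get words $w_1,\ldots,w_k$ representing elements
$z_1,\ldots,z_k\in Z$ with
\[
q^j\le\|z_j\|\le Cq^j.
\]
Form the instance
\[
g_i=w_1^{a_{1i}}\cdots w_k^{a_{ki}}\quad(1\le i\le k),
\qquad g=w_1\cdots w_k
\]
of $\SSP(G)$. Since $\log q^k=k\log(kC+1)$, this takes time polynomial in $k$.

Let $\varepsilon\in\{0,1\}^k$. All the words above represent elements of the
abelian group $Z$. In additive notation, the equality
$g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}=g$ therefore reads
\begin{equation}\label{eq:sum}
c_1z_1+\cdots+c_kz_k=0,
\qquad\text{where }c_j=\sum_{i=1}^ka_{ji}\varepsilon_i-1.
\end{equation}
The $c_j$ are integers with $|c_j|\le k$, and they all vanish exactly when
$\varepsilon$ solves the instance $A$. In that case \eqref{eq:sum} holds.
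Conversely, suppose that \eqref{eq:sum} holds and some $c_j$ is nonzero. For the
largest such $j$,
\[
q^j\le\|c_jz_j\|=\Bigl\|\sum_{l=1}^{j-1}c_lz_l\Bigr\|
\le kC\sum_{l=1}^{j-1}q^l=q^j-q,
\]
which is impossible. So the two instances have the same solutions, and $\ZOE$
reduces to $\SSP(G)$ in polynomial time.
\end{proof}

The consequences drawn in~\cite{NU} follow at once.

\begin{corollary}
Let $G$ be a finitely generated group.
\begin{enumerate}[\rm(a)]
\item If $G$ has a polycyclic subgroup that is not virtually nilpotent, then
$\SSP(G)$ is $\NP$-hard. It is $\NP$-complete if, moreover, the word problem of
$G$ is in $\P$.
\item If $G$ is virtually polycyclic, then $\SSP(G)$ is in $\P$ when $G$ is
virtually nilpotent, and is $\NP$-complete otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because hardness passes to finitely generated overgroups, and
checking a solution is an instance of the word problem. In (b), the virtually
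nilpotent case is \cite[Theorem~3.3]{MNU}. In the other case, let $H$ be a
polycyclic subgroup of finite index in $G$. Then $H$ is not virtually nilpotent.
Inducing a faithful integer representation from $H$ to $G$ embeds $G$ in some
$\GL_n(\MZ)$, so the word problem of $G$ is in $\P$ and (a) applies.
\end{proof}

\section{Open questions}\label{sec:questions}

Three problems are posed at the end of~\cite{NU}. The one about the first
Grigorchuk group was solved in~\cite{NU2}. The other two ask whether
Theorem~\ref{th:main} extends to finitely generated metabelian groups, and to
finitely generated solvable groups with word problem in $\P$. We do not address
them here.

The hardness proof in Section~\ref{sec:main} uses nothing about $G$ beyond
Proposition~\ref{pr:words}, which suggests the following question.

\medskip\noindent{\bf Question.}
Which finitely generated solvable groups satisfy the conclusion of
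Proposition~\ref{pr:words}?

\end{document}
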